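\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{\varepsilon}
\newcommand{\Guns}{\Gamma_{\mathrm{uns}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Prob}{Prob}

\title[Goodearl algebras and Borel complexity]{Goodearl algebras, transversals, and the Borel complexity of nuclear C$^*$-algebras}
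\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Farah, Toms and T\"ornquist: isomorphism of unital simple separable nuclear C$^*$-algebras is turbulent, lies above isomorphism of countable structures, and lies below the action of $\Aut(\cO_2)$ on the closed subsets of $\cO_2$. The lower bounds come from permuting diagonal entries in one explicit inductive system, and use neither $\mathrm K$-theory nor a classification theorem. The upper bound follows from the ordinary statement of Kirchberg's absorption theorem and a classical selection theorem.
\end{abstract}

\maketitle

\section{Introduction}

Elliott's program seeks complete invariants for simple separable nuclear C$^*$-algebras. Descriptive set theory asks how complicated such invariants have to be, if they are to be computed from the algebra in a Borel way. The question is made precise by comparing isomorphism with benchmark equivalence relations.

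\begin{definition}
Given equivalence relations $E$ and $E'$ on standard Borel spaces, we call $E$ \emph{Borel reducible} to $E'$ if some Borel map $f$ satisfies $x\mathrel{E}y\iff f(x)\mathrel{E'}f(y)$. We call $E$ \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of the countable models of some countable language. We call $E$ \emph{turbulent} if the orbit equivalence relation of a turbulent Polish group action is Borel reducible to it.
\end{definition}

The purpose of this paper is to give a simpler proof of the main theorem of \cite{FTT}.

\begin{theorem}[Farah--Toms--T\"ornquist]\label{t.main}
Let $E$ be isomorphism of unital simple separable nuclear C$^*$-algebras.
\begin{enumerate}
\item $E$ is turbulent, and so is not classifiable by countable structures.
\item For every countable language $\cL$, isomorphism of countable models of $\cL$ is Borel reducible to $E$.
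\item $E$ is Borel reducible to the orbit equivalence relation of the Polish group $\Aut(\cO_2)$ acting on the closed subsets of $\cO_2$.
\end{enumerate}
\end{theorem}

In \cite{FTT}, parts (1) and (2) rest on a Borel theory of Choquet simplexes, a Borel form of Thomsen's construction of AI algebras with prescribed traces, and Elliott's classification of simple AI algebras. Part (3) rests on Borel forms of Kirchberg's embedding and absorption theorems. Both bounds have since been revisited. Sabok \cite{Sabok} showed that every orbit equivalence relation reduces to $E$, and Rosendal and Zielinski \cite{RZ}, building on \cite{Z}, simplified his proof. These arguments produce reductions to affine homeomorphism of Choquet simplexes, so the final passage to simple algebras is still that of \cite{FTT}. Elliott, Farah, Paulsen, Rosendal, Toms and T\"ornquist \cite{EFPRTT} placed isomorphism of all separable C$^*$-algebras below a group action, but their group is the isometry group of the Urysohn space rather than $\Aut(\cO_2)$.

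For the lower bounds we take a continuum (a nonempty connected compact metric space) $X$ with a dense sequence $(x_n)$, and form the limit of matrix algebras over $C(X)$ under the maps
\[
f\mapsto\diag(\underbrace{f,\dots,f}_{n!},f(x_1),\dots,f(x_n)).
\]
This is one of the simple algebras of Goodearl \cite{Goodearl}, and it is known that its extreme traces form a copy of $X$ (cf.\ \cite[\S4]{ELN}). The issue is to show that it does not depend on $(x_n)$. The closest earlier result is due to Elliott, Li and Niu \cite[Theorem~1.1]{ELN}, who use an intertwining argument to prove independence of the evaluation points for the larger class of Villadsen algebras, under dimension hypotheses on $X$. Our contribution here is a direct argument. We change the evaluation points first at the even stages and then at the odd ones. Each time, after a permutation of diagonal entries, the two limits are \emph{equal} as algebras of operators on $\ell^2$.

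For the upper bound we keep the reduction of \cite{FTT}, which sends $A$ to the image of $A\otimes1$ under an isomorphism $A\otimes\cO_2\to\cO_2$. The work in \cite{FTT} lies in choosing that isomorphism in a Borel way. We observe that isomorphisms onto \emph{any} fixed separable C$^*$-algebra can be so chosen. No Borel embedding theorem, uniqueness theorem or Borel intertwining is then needed.

Section~\ref{s.background} fixes the parameterization and states the results we quote; none of them comes from \cite{FTT} or from the later papers just mentioned. Section~\ref{s.continua} codes graphs and a turbulent action by continua. Parts (1) and (2) of Theorem~\ref{t.main} are proved in Section~\ref{s.goodearl}, and part (3) in Section~\ref{s.action}. Section~\ref{s.remarks} contains some remarks.

\section{Parameterization and background}\label{s.background}

\subsection{The space $\Gamma$}
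Let $\N=\{1,2,\dots\}$ and $H=\ell^2(\N)$. As in \cite{KecC,FTT}, separable C$^*$-algebras are parameterized by the standard Borel space $\Gamma=\cB(H)^\N$, whose Borel structure is generated by the matrix entries. A sequence $\gamma$ codes the C$^*$-algebra $C^*(\gamma)$ that it generates. The relation $E$ lives on
\[
\Guns=\{\gamma\in\Gamma: C^*(\gamma)\text{ is nonzero, unital, nuclear and simple}\}.
\]
That this set is Borel will be a by-product of Section~\ref{s.action}.

List as $(\p_j)$ the noncommutative $*$-polynomials over $\Q(i)$, in countably many variables and without constant term. For a sequence $a=(a_n)$ in any C$^*$-algebra put
\[
N(a)=(\|\p_j(a)\|)_{j\in\N}\in\R^\N .
\]
Then $N(a)=N(b)$ if and only if $a_n\mapsto b_n$ extends to an isomorphism $C^*(a)\to C^*(b)$. The map $N$ is Borel on $\Gamma$, since products, adjoints and norms are computed from matrix entries by countable limits and suprema.

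The closed subsets of a Polish space $Y$ form a standard Borel space $F(Y)$, whose Borel structure is generated by the sets $\{C:C\cap U\ne\emptyset\}$ with $U$ open. The group $\Aut(\cO_2)$ is Polish in the point-norm topology and acts in a Borel way on $F(\cO_2)$.

\subsection{Quoted results}
Let a Polish group act continuously on a Polish space. Given an open set $U$, a point $z\in U$ and a neighbourhood $V$ of the identity, the corresponding \emph{local orbit} consists of the points reached from $z$ by finitely many applications of elements of $V$, without leaving $U$. The action is \emph{turbulent} if all orbits are dense and meagre and all local orbits are somewhere dense.

Apart from elementary topology and C$^*$-algebra theory, we use the following.
\begin{itemize}
\item[(A)] The orbit equivalence relation of a turbulent action is not classifiable by countable structures (Hjorth \cite[Chapter~3]{Hjorth}).
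\item[(B)] For every countable language $\cL$, isomorphism of countable models of $\cL$ is Borel reducible to isomorphism of graphs on $\N$ (see \cite{FS}).
\item[(C)] If an equivalence relation on a Polish space has closed classes, and the saturation of each open set is Borel, then some Borel set meets each class exactly once \cite[12.16]{Kec}.
\item[(D)] An injective Borel map between standard Borel spaces has Borel range and Borel inverse \cite[15.2]{Kec}.
\item[(E)] A nonzero separable C$^*$-algebra $A$ satisfies $A\otimes\cO_2\cong\cO_2$ if and only if it is unital, simple and nuclear (Kirchberg; see \cite[Theorem~7.1.2]{Rordam}).
\end{itemize}
Statement (E), which is also an input to \cite{FTT}, is used only in Section~\ref{s.action}.

\section{Two families of continua}\label{s.continua}

\begin{definition}
Let $Z$ be a standard Borel space and $K$ a compact metric space. Continua $X_z\subseteq K$, $z\in Z$, form a \emph{Borel family} if there are Borel maps $x_n\colon Z\to K$ such that $(x_n(z))_{n\in\N}$ is a dense sequence in $X_z$ for every $z$.
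\end{definition}

The next two propositions are connected versions of results of Hjorth \cite[4.21, 4.22]{Hjorth}. Much more is known \cite{CG}, but direct proofs are short. They use familiar devices: the square complex of a graph, and the labelling of points by cells of different dimensions.

\subsection{Graphs}

\begin{prop}\label{p.graphs}
There is a Borel family of continua $X_R$, indexed by the graphs $R$ on $\N$, such that $X_R$ and $X_{R'}$ are homeomorphic if and only if $R\cong R'$.
\end{prop}

\begin{proof}
First add three new vertices, joined to each other and to all old vertices. This preserves non-isomorphism as well as isomorphism, because any permutation of the vertices that are adjacent to all others is an automorphism. So we may assume that all degrees are at least $3$.

Let $X_R$ consist of the points of $[0,1]^\N$ whose support is empty, a singleton, or an edge of $R$. This set is closed. It is a union of squares containing $0$, one for each edge, so it is connected. To get a dense sequence that is Borel in $R$, list the finitely supported rational points of $[0,1]^\N$ and replace those outside $X_R$ by $0$. An isomorphism of graphs gives a homeomorphism by permuting coordinates.

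Conversely, we recover $R$ from the topology of $X_R$. Let $I_m$ be the set of points with support $\{m\}$, and let $\Sigma=\{0\}\cup\bigcup_m I_m$. The points whose support is a given edge form an open subset of $X_R$ homeomorphic to $(0,1]^2$. On the other hand, every neighbourhood of a point of $\Sigma$ contains three rectangles glued along a common side, and by invariance of domain it does not embed in the plane. Thus $\Sigma$ is the set of points with no planar neighbourhood. The point $0$ is the only one whose removal cuts $\Sigma$ into infinitely many components, and these components are the $I_m$. Finally, distinct $m$ and $n$ are adjacent exactly when $I_m\cup I_n$ lies in the closure of a component of $X_R\setminus\Sigma$.
\end{proof}

\subsection{A turbulent action}\label{ss.turbulent}
The group $G=\{g\in\T^\N:g_n\to1\}$ is Polish in the supremum metric, and acts continuously on $\T^\N$ by multiplication. We recall why this action is turbulent. The orbit of $z$ contains all finite modifications of $z$, so it is dense. It is covered by the closed nowhere dense sets $\{w:|w_n-z_n|\le1\text{ for all }n\ge m\}$, so it is meagre. If $U\ni z$ is a basic open set, restricting finitely many coordinates to arcs, then every finite modification of $z$ in $U$ is reached from $z$ by arbitrarily small steps inside $U$. Hence local orbits are somewhere dense.

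\begin{prop}\label{p.fans}
There is a Borel family of continua $Y_z$, $z\in\T^\N$, such that $Y_z$ and $Y_w$ are homeomorphic if and only if $z$ and $w$ lie in the same $G$-orbit, that is, $|z_n-w_n|\to0$.
\end{prop}

\begin{proof}
Fix a dense sequence $(s_n)$ in $\T$, and put $a_{2n-1}(z)=s_n$ and $a_{2n}(z)=z_n$. Partition $\N$ into sets $J_n$ of size $n+2$, and for $u\in[0,1]^\N$ write $|u|_n=\sum_{j\in J_n}u_j$. With $\Delta$ the closed unit disc, define subsets of $\Delta\times[0,1]^\N$ by $B_0(z)=\Delta\times\{0\}$ and
\[
B_n(z)=\{(|u|_n\,a_n(z),\,u): u\text{ is supported in }J_n,\ |u|_n\le1\}\qquad(n\ge1).
\]
Each $B_n(z)$ is a compact convex set of dimension $n+2$, and any two meet only at $0$. Let $L_s$ be the radius of $\Delta\times\{0\}$ ending at $s\in\T$. Since $\min J_n\to\infty$, we have, in the Hausdorff metric,
\begin{equation}\label{e.limit}
B_{n_k}(z)\to L_s\quad\text{whenever } n_k\to\infty\text{ and }a_{n_k}(z)\to s.
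\end{equation}
It follows that $Y_z=\bigcup_{n\ge0}B_n(z)$ is closed, hence a continuum. The rational points of the disc and the points with rational $u$ in the other $B_n(z)$ give a dense sequence depending continuously on $z$.

If $|z_n-w_n|\to0$, then
\[
(v,u)\mapsto\Bigl(v+\sum_n|u|_n\bigl(a_n(w)-a_n(z)\bigr),\,u\Bigr)
\]
is a bijection $Y_z\to Y_w$. At most one term of the series is nonzero at each point of $Y_z$, so the series converges uniformly and the map is a homeomorphism.

Conversely, let $h\colon Y_z\to Y_w$ be a homeomorphism. The only cut point of $Y_z$ is $0$, and the components of its complement are the sets $B_n(z)\setminus\{0\}$; the same holds for $w$. Comparing dimensions gives $h(B_n(z))=B_n(w)$ for all $n$. By \eqref{e.limit}, $h(L_s)=L_t$ for every subsequential limit $(s,t)$ of $(a_n(z),a_n(w))$. The odd indices show that $h(L_s)=L_s$ for all $s$. So every subsequential limit $(s,t)$ of $(z_n,w_n)$ has $s=t$, and $|z_n-w_n|\to0$.
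\end{proof}

\section{The isomorphism relation for Goodearl algebras}\label{s.goodearl}

This section is devoted to the following reduction.

\begin{theorem}\label{t.reduction}
For every Borel family of continua $(X_z)_{z\in Z}$ there is a Borel map $\zeta\colon Z\to\Guns$ such that $C^*(\zeta(z))\cong C^*(\zeta(w))$ if and only if $X_z$ and $X_w$ are homeomorphic.
\end{theorem}

\begin{corollary}
Parts {\rm(1)} and {\rm(2)} of Theorem~\ref{t.main} hold.
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{t.reduction} to the family in Proposition~\ref{p.fans} and use (A). For (2), apply it to the family in Proposition~\ref{p.graphs} and use (B).
\end{proof}

\subsection{Diagonal systems}
Fix a nonempty compact metric space $X$. Call $\varphi\colon C(X,M_d)\to C(X,M_{rd})$ \emph{diagonal} if
\[
\varphi(f)=\diag(f\circ\lambda_1,\dots,f\circ\lambda_r),
\]
where $\lambda_1=\id$ and each $\lambda_i\colon X\to X$ is the identity or a constant. Such a map is a unital embedding. We call $(\lambda_i)$ its \emph{pattern}, and identify constant maps with points of $X$. Two diagonal maps between the same algebras are \emph{$\e$-close} if, in each position, their patterns either both have $\id$ or have points at distance at most $\e$.

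If $\varphi$ and $\psi$ have patterns $(\lambda_i)$ and $(\mu_j)$, then $\psi\circ\varphi$ has pattern $(\lambda_i\circ\mu_j)$. Here $\lambda_i\circ\mu_j$ is $\lambda_i$ if $\lambda_i$ is constant, and is $\mu_j$ otherwise. So errors do not add up:
\begin{equation}\label{e.close}
\text{if $\varphi,\varphi'$ are $\e$-close and $\psi,\psi'$ are $\e$-close, then so are $\psi\circ\varphi$, $\psi'\circ\varphi'$.}
\end{equation}

A \emph{diagonal system} consists of algebras $A_n=C(X,M_{d_n})$, with $d_n\to\infty$, and diagonal maps $\varphi_n\colon A_n\to A_{n+1}$. Write $\varphi_{n,m}\colon A_n\to A_m$ for the composites, and fix a base point $o\in X$. For $f\in A_n$, the matrix $\varphi_{n,m}(f)(o)$ is the first diagonal block of $\varphi_{n,m+1}(f)(o)$. These matrices are therefore the upper left corners of one operator on $H$, of the form
\begin{equation}\label{e.rep}
\pi_n(f)=\diag\bigl(f(t_{n,1}),f(t_{n,2}),\dots\bigr).
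\end{equation}
Each $t_{n,i}$ is $o$ or a point from one of the patterns. The $\pi_n$ are unital representations, and $\pi_{n+1}\circ\varphi_n=\pi_n$. Hence if the limit of the system is simple, it is isomorphic to the norm closure of $\bigcup_n\pi_n(A_n)$.

\begin{lemma}\label{l.perturb}
Let $(A_n,\varphi_n)$ and $(A_n,\varphi'_n)$ be diagonal systems with simple limits. If $\varphi_n$ and $\varphi'_n$ are $\e_n$-close and $\e_n\to0$, then the limits are isomorphic.
\end{lemma}

\begin{proof}
Form $\pi_n$ and $\pi_n'$ with the same base point, and let $\delta_m=\sup_{k\ge m}\e_k$. If $f\in A_n$ is $L$-Lipschitz, then so is $g=\varphi_{n,m}(f)$ for every $m>n$, and \eqref{e.close} gives
\[
\|\pi_n(f)-\pi'_m(g)\|=\|\pi_m(g)-\pi'_m(g)\|\le L\delta_m .
\]
Since $\delta_m\to0$ and Lipschitz functions are dense, $\pi_n(A_n)$ lies in the closure of $\bigcup_m\pi'_m(A_m)$. By symmetry the two limits have the same image in $\cB(H)$.
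\end{proof}

\subsection{The algebras $A(X,P)$}
A \emph{sampling} of $X$ is a sequence $P$ of tuples $P_n\in X^n$ such that $\sup_{x\in X}\operatorname{dist}(x,P_n)\to0$. Put $d_1=1$ and $d_{n+1}=(n!+n)d_n$. Let $A(X,P)$ be the limit of the diagonal system whose $n$th map $\varphi^P_n$ has pattern
\[
(\underbrace{\id,\dots,\id}_{n!},\,P_n).
\]
As a limit of the algebras $A_n=C(X,M_{d_n})$, it is unital, separable and nuclear. The next lemma is standard, and we include its proof.

\begin{lemma}\label{l.traces}
The algebra $A(X,P)$ is simple, and its space of extreme tracial states is homeomorphic to $X$.
\end{lemma}

\begin{proof}
A nonzero closed ideal contains a nonzero element $f$ of some $A_n$. For large $m$ we have $f(p)\ne0$ for some entry $p$ of $P_m$. The image of $f$ in $A_{m+1}$ then has the constant block $f(p)$. It vanishes nowhere on $X$, so it lies in no proper closed ideal of $A_{m+1}$. Thus the ideal contains $1$.

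Identify the tracial states of each $A_n$ with the space $\Prob(X)$ of probability measures on $X$. Then $\varphi_n^P$ induces the map
\[
\mu\mapsto c_n\mu+(1-c_n)\nu_n,\qquad c_n=\frac{n!}{n!+n},
\]
where $\nu_n$ is the average of the point masses at the entries of $P_n$. The tracial state space of $A(X,P)$ is the inverse limit of these maps. They are injective, so restriction to $A_1$ is an affine homeomorphism of this space onto $\bigcap_m S_m$, where $S_m\subseteq\Prob(X)$ is the range of the composite of the first $m$ of them. Put $C_m=c_1\cdots c_m$, $C_0=1$, and $\eta_m=\sum_{n\le m}(C_{n-1}-C_n)\nu_n$. Then
\[
S_m=C_m\Prob(X)+\eta_m=\{\mu\in\Prob(X):\mu\ge\eta_m\}.
\]
Since $\sum n/n!<\infty$, the numbers $C_m$ decrease to some $C>0$, and the $\eta_m$ increase to a measure $\eta$ of mass $1-C$. Therefore
\[
\bigcap_m S_m=\{\mu\in\Prob(X):\mu\ge\eta\}=C\Prob(X)+\eta .
\]
This is an affine copy of $\Prob(X)$, whose extreme points are the point masses.
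\end{proof}

We come to the main step. Shifting eigenvalues along a chain is a familiar device in the theory of such limits. The multiplicities $n!$ ensure that two consecutive stages leave enough room for it.

\begin{lemma}\label{l.independent}
If $X$ is connected, then $A(X,P)\cong A(X,Q)$ for all samplings $P$ and $Q$ of $X$.
\end{lemma}

\begin{proof}
By passing through the sampling that agrees with $P$ at odd indices and with $Q$ at even ones, we may assume that $P_n=Q_n$ for all $n$ of one parity. Let $n$ range over the indices of that parity. The two algebras are the limits of the maps
\[
\alpha_n=\varphi^P_{n+1}\circ\varphi^P_n,\qquad\beta_n=\varphi^Q_{n+1}\circ\varphi^Q_n
\]
from $A_n$ to $A_{n+2}$. The pattern of $\alpha_n$ consists of $(n+1)!$ copies of $(\id,\dots,\id,P_n)$, followed by one string $(p,\dots,p,P_n)$, with $p$ repeated $n!$ times, for each of the $n+1$ entries $p$ of $P_{n+1}$. The pattern of $\beta_n$ is the same, except in the $(n+1)\cdot n!=(n+1)!$ positions filled from $P_{n+1}$. We can therefore assign to each of these exceptional positions its own copy of $P_n$, common to both patterns.

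Choose $\e_n\to0$ such that the open $\e_n$-balls about the entries of $P_n$ cover $X$. Consider an exceptional position, where $\alpha_n$ has $p$ and $\beta_n$ has $q$. As $X$ is connected, a ball containing $p$ is linked to a ball containing $q$ by a chain of these balls, each meeting the next. A shortest such chain gives distinct entries $a_1,\dots,a_k$ of $P_n$ such that consecutive terms of
\[
p,\ a_1,\ \dots,\ a_k,\ q
\]
are less than $2\e_n$ apart. In the exceptional position and the corresponding $k$ positions of its assigned copy of $P_n$, the pattern of $\alpha_n$ reads $(p,a_1,\dots,a_k)$ and that of $\beta_n$ reads $(q,a_1,\dots,a_k)$. Rearrange the latter as $(a_1,\dots,a_k,q)$. These rearrangements involve disjoint sets of positions, so we can perform them all. The result is a diagonal map $\beta'_n=\Ad(u_n)\circ\beta_n$, with $u_n$ a permutation matrix, which is $2\e_n$-close to $\alpha_n$.

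The systems $(\beta_n)$ and $(\beta_n')$ have isomorphic limits. Indeed, put $w_n=1$ for the first index and $w_{n+2}=u_n\beta_n(w_n)$; then $\Ad(w_{n+2})\circ\beta_n=\beta'_n\circ\Ad(w_n)$. By Lemma~\ref{l.traces} the limits of $(\alpha_n)$ and $(\beta'_n)$ are thus both simple, and by Lemma~\ref{l.perturb} they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.reduction}]
Let $x_n\colon Z\to K$ witness that the family is Borel. By compactness, $P^z_n=(x_1(z),\dots,x_n(z))$ defines a sampling of $X_z$. Put $A_z=A(X_z,P^z)$. If $A_z\cong A_w$, then $X_z$ and $X_w$ are homeomorphic by Lemma~\ref{l.traces}. Conversely, a homeomorphism $h\colon X_z\to X_w$ is uniformly continuous, so $h(P^z)$ is a sampling of $X_w$. Then $A_z\cong A(X_w,h(P^z))\cong A_w$ by Lemma~\ref{l.independent}.

It remains to find codes. With base point $x_1(z)$, the points in \eqref{e.rep} are $t_{n,i}=x_{j(n,i)}(z)$, where the indices $j(n,i)$ do not depend on $z$. For each $n$ fix a dense sequence $(g_{n,k})_k$ in $C(K,M_{d_n})$, and let $\zeta(z)$ list the operators
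\[
\diag\bigl(g_{n,k}(x_{j(n,1)}(z)),\ g_{n,k}(x_{j(n,2)}(z)),\ \dots\bigr),\qquad n,k\in\N,
\]
in a fixed order. Their matrix entries are Borel in $z$, so $\zeta$ is Borel. By Tietze's theorem the restrictions of the $g_{n,k}$ are dense in $C(X_z,M_{d_n})$. Hence $C^*(\zeta(z))$ is the closure of $\bigcup_n\pi_n(A_n)$, which is isomorphic to the simple algebra $A_z$.
\end{proof}

\section{Below an action of $\Aut(\cO_2)$}\label{s.action}

The following statement completes the proof of Theorem~\ref{t.main}.

\begin{theorem}\label{t.upper}
The set $\Guns$ is Borel. There is a Borel map $\Phi\colon\Guns\to F(\cO_2)$ such that $C^*(\gamma)\cong C^*(\gamma')$ if and only if some automorphism of $\cO_2$ carries $\Phi(\gamma)$ onto $\Phi(\gamma')$.
\end{theorem}

We need one general lemma. The idea of inverting $N$ on a transversal appears in \cite[\S6]{FTT}, where it is applied to all embeddings into $\cO_2$ and requires their uniqueness up to approximate unitary equivalence. If one considers only generating sequences, the fibres of $N$ are orbits and nothing needs to be known about the algebra. (That isomorphism classes are Borel also follows from \cite{EFPRTT}.)

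\begin{lemma}\label{l.select}
Let $D$ be a separable C$^*$-algebra. Then $\Gamma_D=\{\gamma\in\Gamma:C^*(\gamma)\cong D\}$ is Borel. Moreover, there are isomorphisms $\theta_\gamma\colon C^*(\gamma)\to D$, for $\gamma\in\Gamma_D$, such that $\gamma\mapsto\theta_\gamma(\gamma_n)$ is Borel for each $n$.
\end{lemma}

\begin{proof}
Let $Y\subseteq D^\N$ be the set of sequences that generate $D$. If $(e_k)$ is dense in $D$, then
\[
y\in Y\iff(\forall k,m)(\exists j)\ \|\p_j(y)-e_k\|<1/m,
\]
so $Y$ is $G_\delta$, hence Polish. The map $N$ is continuous on $Y$, so its fibres are closed. They are exactly the orbits of the coordinatewise action of $\Aut(D)$, so the saturation of an open set is open. By (C), some Borel set $T\subseteq Y$ meets each nonempty fibre exactly once. By (D), the set $N(T)=N(Y)$ is Borel, and $N|_T$ has a Borel inverse $s\colon N(Y)\to T$.

Now $\Gamma_D=\{\gamma:N(\gamma)\in N(Y)\}$ is Borel. For $\gamma\in\Gamma_D$, the sequence $y=s(N(\gamma))$ is Borel in $\gamma$, generates $D$, and satisfies $N(y)=N(\gamma)$. So $\gamma_n\mapsto y_n$ extends to the required isomorphism.
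\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Represent $\cO_2$ faithfully on $H$, and fix a dense sequence $(b_j)$ in $\cO_2$ with $b_1=1$. After identifying $H\otimes H$ with $H$ and $\N^2$ with $\N$, the formula $\tilde\gamma=(\gamma_i\otimes b_j)_{i,j}$ defines a Borel map $\Gamma\to\Gamma$ with $C^*(\tilde\gamma)=C^*(\gamma)\otimes\cO_2$. By (E), $\gamma\in\Guns$ if and only if $\tilde\gamma\in\Gamma_{\cO_2}$. Lemma~\ref{l.select}, with $D=\cO_2$, shows that $\Guns$ is Borel and allows us to define
\[
\Phi(\gamma)=\theta_{\tilde\gamma}\bigl(C^*(\gamma)\otimes1\bigr).
\]
The sequence $y(\gamma)=(\theta_{\tilde\gamma}(\gamma_i\otimes1))_i$ is Borel in $\gamma$, and $\Phi(\gamma)$ meets an open set $U$ if and only if $\p_j(y(\gamma))\in U$ for some $j$. Thus $\Phi$ is Borel.

If an automorphism carries $\Phi(\gamma)$ onto $\Phi(\gamma')$, then $C^*(\gamma)\cong\Phi(\gamma)\cong\Phi(\gamma')\cong C^*(\gamma')$. Conversely, if $\alpha\colon C^*(\gamma)\to C^*(\gamma')$ is an isomorphism, then
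\[
\theta_{\tilde\gamma'}\circ(\alpha\otimes\id)\circ\theta_{\tilde\gamma}^{-1}
\]
is an automorphism of $\cO_2$ carrying $\Phi(\gamma)$ onto $\Phi(\gamma')$.
\end{proof}

\section{Concluding remarks}\label{s.remarks}

By the Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Kec}, the subcontinua of the Hilbert cube form a Borel family. Theorem~\ref{t.reduction} therefore reduces homeomorphism of all continua to $E$. Chang and Gao \cite{CG} proved that every orbit equivalence relation of a Borel action of a Polish group reduces to homeomorphism of continua. So Sabok's theorem that $E$ is complete for such relations can also be obtained without classifying any C$^*$-algebras by $\mathrm K$-theory.

The longer route of \cite{FTT} gives information beyond Theorem~\ref{t.main} that we have not reproved. It treats arbitrary metrizable Choquet simplexes, locates the lower bounds among AI algebras, and provides Borel embeddings of all separable exact C$^*$-algebras into $\cO_2$.

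\end{document}
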